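\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\oC}{\overline{\mathcal{C}}}
\newcommand{\oD}{\overline{\mathcal{D}}}
\newcommand{\oL}{\overline{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sL}{\underline{\mathcal{L}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Dsg}{\mathrm{D}_{\mathrm{sg}}}
\newcommand{\dHom}{\mathcal{H}om}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\MCM}{\mathrm{MCM}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
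\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Singularities for several accumulation points]{Singularities for cluster categories with several accumulation points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
August, Cheung, Faber, Gratz and Schroll identified the completed cluster category of type $A$ with one accumulation point with the graded singularity category of the $A_\infty$ curve. We treat every finite number $n$ of accumulation points. We realise the Paquette--Y{\i}ld{\i}r{\i}m category as the stable category of graded lattices over a commutative, non-noetherian hypersurface, where the maximal almost rigid subcategories are the triangulations. It is also the graded singularity category of a right noetherian ring, which for $n=1$ is the $A_\infty$ curve. For $n\geq2$ we prove that no algebra finite over a commutative noetherian ring has this singularity category, whatever the grading. For $n=1$, the commutative noetherian singularities which have it for some grading are exactly the hypersurfaces of types $A_\infty$ and $D_\infty$.
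\end{abstract}

\maketitle

\section{Introduction}

Cluster categories of type $A$ are governed by triangulations of polygons, and they can be found in singularity theory. Jensen, King and Su \cite{JKS} obtain the category of the $N$-gon from graded maximal Cohen--Macaulay (MCM) modules over the curve $x^2=y^{N-2}$. This paper asks which singularities play this role for polygons with infinitely many vertices.

Consider a discrete set of marked points on a circle with $n\geq 1$ accumulation points, all two-sided. Igusa and Todorov \cite{IT} attach to it a triangulated category $\cC_n$ whose indecomposable objects are the arcs; the case $n=1$ is due to Holm and J{\o}rgensen \cite{HJ}. In the completion $\oC_n$ of Paquette and Y{\i}ld{\i}r{\i}m \cite{PY}, arcs may also end at accumulation points. For $n=1$, Fisher \cite{F} had built a completion $\oD$ out of homotopy colimits. August, Cheung, Faber, Gratz and Schroll \cite[Theorem 1.2]{ACFGS} proved that
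\begin{equation}\label{eq:source}
 \underline{\MCM}^{\Z}\,\C[x,y]/(x^2)\;\simeq\;\oC_1\;\simeq\;\oD,
 \qquad \deg x=1,\quad \deg y=-1.
\end{equation}
A second singularity with this stable category, the $D_\infty$ curve, was found by Cummings, Gratz, Kirkman, Letz, Rock and \v{S}penko \cite{CGK}.

Two further descriptions of $\oC_n$ are now known for all $n$. Godinho and Murphy \cite{GM1,GM2} present it as the perfect derived category of a differential graded (dg) algebra. Cummings and Gratz \cite{CG} found an additive equivalence with a metric completion of $\cC_n$, and Matou\v{s}ek \cite{Mat} proved that it is triangulated. To our knowledge, no counterpart of the curve in \eqref{eq:source} was known for $n\geq2$.

We propose the commutative ring
\[
 R_n=V[x]/(x^2-z^ny^{-2}),\qquad V=\C[y]+z\,\C[[z]][y^{\pm1}],
\]
graded by $\Z/n\oplus\Z$. Its equation is that of \cite{JKS}, with $z^n$ playing the part of an infinite power of $y$. A \emph{lattice} over a graded ring is a graded submodule of a finitely generated graded free module. Over a noetherian Gorenstein curve the lattices are exactly the graded MCM modules. Let $\cL_n$ be the category of $R_n$-lattices, and $\cL_n^{\mathrm f}$ the subcategory of finitely generated ones.

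\begin{theorem}[Proposition \ref{P:lattices}, Theorem \ref{T:PY}, Proposition \ref{P:Fisher}]\label{T:A}
For every $n\geq1$ the categories $\cL_n$ and $\cL_n^{\mathrm f}$ are Frobenius, and there are triangle equivalences
\[
 \sL_n\simeq\oC_n\simeq\oD_n\qquad\text{and}\qquad \sL_n^{\mathrm f}\simeq\cC_n .
\]
Here $\oD_n$ is the completion of $\cC_n$ by homotopy colimits defined in Section \ref{S:Fisher}, and $\oD_1\simeq\oD$.
\end{theorem}

The assertion about $\cL_n^{\mathrm f}$ is a translation of the construction in \cite{IT}, and the one about $\oD_n$ is a close relative of the results of \cite{CG,Mat}. The main point is that the ring supplies the completion by itself: the accumulation points come from the homogeneous ideals of $V$ which are not principal.

One can keep finitely generated modules and the ascending chain condition by giving up commutativity. The next theorem is obtained by tilting the dg algebra of \cite{GM1}. For a right noetherian ring $\Lambda$ graded by an abelian group $G$, we write $\Dsg^G(\Lambda)$ for the idempotent completion of $\mathrm D^b(\mathrm{mod}^G\Lambda)/\mathrm K^b(\mathrm{proj}^G\Lambda)$.

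\begin{theorem}[Theorem \ref{T:B}]\label{T:Bintro}
There are explicit right noetherian $\Z$-graded algebras $B_n$ of finite right self-injective dimension, with $B_1=\C[x,y]/(x^2)$, such that $\underline{\MCM}^{\Z}B_n\simeq\Dsg^{\Z}(B_n)\simeq\oC_n$.
\end{theorem}

For $n=1$ these two theorems give back \eqref{eq:source}. The description of triangulations in \cite[Theorem 1.3]{ACFGS} extends as well. A different categorification of these triangulations, using an extriangulated structure on $\oC_n$, is due to \c{C}anak\c{c}{\i}, Kalck and Pressland \cite{CKP}.

\begin{theorem}[Theorem \ref{T:mar}]
The maximal almost rigid subcategories of $\cL_n$, in the sense of Definition \ref{D:mar}, correspond to the triangulations of the completed polygon with $n$ accumulation points.
\end{theorem}

The most desirable extension of \eqref{eq:source} would use a ring that is both commutative and noetherian. We show that there is none, even if one drops the Gorenstein condition and admits orders and finite dimensional algebras.

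\begin{theorem}[Theorem \ref{T:nogo}]\label{T:C}
Let $\Lambda$ be an algebra which is a finitely generated module over a commutative noetherian ring, both graded by an abelian group $G$. If $\Dsg^G(\Lambda)\simeq\oC_n$, then $n=1$.
\end{theorem}

Matrix factorisations of finite rank over a commutative regular coherent ring do not give $\oC_n$ for $n\geq2$ either (Proposition \ref{P:coherent}). This accounts for the infinitely generated lattices in Theorem \ref{T:A}. Between Theorems \ref{T:Bintro} and \ref{T:C} lie the two-sided noetherian rings which are not finite over their centres, and we do not decide that case.

Finally, we prove a converse to the equivalences of \cite{ACFGS} and \cite{CGK}. By a \emph{graded singularity} we mean a commutative noetherian $\C$-algebra $A$, graded by a finitely generated abelian group $G$, which has a unique maximal homogeneous ideal $\fm$ and residue field $k=A/\fm=\C$.

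\begin{theorem}[Theorem \ref{T:converse}]
Let $A$ be a graded singularity. Suppose that some thick subcategory of $\Dsg^G(A)$ containing all degree shifts of $k$ is equivalent to $\cC_n$ or to $\oC_n$. Then $n=1$, and the completion of $A$ is a hypersurface of type $A_\infty$ or $D_\infty$. Both types occur in every positive dimension.
\end{theorem}

By \cite{BGS}, these are precisely the hypersurfaces of countably infinite Cohen--Macaulay type.

\subsubsection*{Conventions}
We work over $\C$, and equivalences of triangulated categories are $\C$-linear and exact. Modules are right modules, $M(g)_h=M_{g+h}$, and $\Sigma$ is the suspension.

\section{The hypersurface $R_n$}

We describe $\cL_n$ by matrices over the field $\K=\C((t))$, in the framework of \cite{IT}.

\subsection{Factorisations on a marked line}\label{S:fact}

Let $L_n=\Z\times\Z$ with the lexicographic order, and put
\[
 \sigma(i,j)=(i+n,j),\qquad (i,j)+m=(i,j+m)\quad(m\in\Z).
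\]
The subsets $\{i\}\times\Z$ are called \emph{blocks}. Let $\pi\colon L_{2n}\to\oL_n$ be the quotient which collapses each block with even $i$ to a single point $p_i$. The order and both operations descend to $\oL_n$, where $p_i+m=p_i$. Thus $\oL_n/\sigma$ is the vertex set of the completed polygon, the $p_i$ represent its $n$ accumulation points, and the odd blocks form a copy of $L_n$.

Let $L$ be $L_n$ or $\oL_n$. The category $\cP(L)$ has as objects the finite sums of symbols $P_a$ with $a\in L$. Its morphisms are matrices with entries in
\[
 \Hom(P_a,P_b)=\{0\}\cup\{f\in\K^\times\mid a\leq\sigma^{\ord f}b\}.
\]
It is Krull--Schmidt, since $\End P_a=\C[[t]]$. Write $P\{m\}$ for the object obtained from $P$ by replacing each $P_a$ by $P_{a+m}$. Let $\cF(L)$ be the category of pairs $(P,\partial)$, where the matrix $\partial$ is a morphism $P\{1\}\to P$ and $\partial^2=t$. Morphisms are those of $\cP(L)$ that commute with $\partial$.

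This is the category $\mathcal{MF}_\phi(L/\sigma)$ of \cite[Section 1.4]{IT} for $\phi(a)=a+1$; the condition $a\leq\phi a\leq\phi^2a<\sigma a$ imposed there allows fixed points. It is shown there that $\cF(L)$ is a Frobenius category. The conflations are the sequences that are split exact in $\cP(L)$, and the projective-injective objects are
\[
 I(P)=(P\oplus P\{1\},\delta),\qquad \delta=\begin{pmatrix}0&t\\1&0\end{pmatrix}.
\]
By definition, $\cC_n$ is the stable category of $\cF(L_n)$.

The deflation $(1,\partial)\colon I(P)\to(P,\partial)$ has kernel $(P\{1\},-\partial)$. A morphism $(P',\partial')\to(P,\partial)$ factors through it exactly when it equals $\partial s+s\partial'$ for some $s\colon P'\to P\{1\}$. Hence the stable category is the homotopy category of the pretriangulated dg category with
\begin{equation}\label{eq:dg}
 \dHom^i\big((P',\partial'),(P,\partial)\big)=\Hom(P',P\{-i\}),\qquad df=\partial f-(-1)^if\partial'.
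\end{equation}

\subsection{Classification of objects}

If $a+1\leq b$ and $b+1\leq\sigma a$, then $E(a,b)=(P_a\oplus P_b,\delta)$ is an object of $\cF(L)$. The matrix $\delta$ is an isomorphism $E(b,\sigma a)\to E(a,b)$. A \emph{relabelling} is a power of the substitution $(a,b)\mapsto(b,\sigma a)$. The matrix $u=\mathrm{diag}(1,-1)$ anticommutes with $\delta$, so $\Sigma E(a,b)\cong E(a-1,b-1)$.

The next two statements go back to Igusa and Todorov. We give proofs that cover $\oL_n$.

\begin{proposition}\label{P:Hom}
\begin{enumerate}
\item We have $\End E(a,b)=\C[[\delta]]$, and $E(a,b)\cong E(c,d)$ if and only if $(c,d)$ is a relabelling of $(a,b)$.
\item The space $\sHom(E(a,b),E(c,d))$ is nonzero if and only if, after relabelling $(c,d)$,
\[
 a\leq c<b-1\qquad\text{and}\qquad b\leq d<\sigma a-1 .
\]
In that case it is spanned over $\C$ by the identity matrix.
\end{enumerate}
\end{proposition}

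\begin{proof}
The calculation is carried out in Appendix \ref{A:Hom}.
\end{proof}

So $E(a,b)$ is projective-injective exactly when $b=a+1$ or $\sigma a=b+1$. Otherwise we call it an \emph{arc}.

\begin{proposition}\label{P:objects}
Every object of $\cF(L)$ is a finite direct sum of objects $E(a,b)$.
\end{proposition}

\begin{proof}
Let $X=(P,\partial)$ with $P=\bigoplus_{i=1}^rP_{a_i}\neq0$. For $0\neq v\in\K^r$ put $\nu(v)=\min_{v_i\neq0}\sigma^{\ord v_i}a_i$. This is the largest $c$ for which $v$ is a morphism $P_c\to P$. We have $\nu(\partial v)\geq\nu(v)+1$ and $\nu(tv)=\sigma\nu(v)$. A bounded interval contains only finitely many values of $\nu$. So we can choose $v$ such that $[a,b]=[\nu(v),\nu(\partial v)]$ is minimal under inclusion. Then $(v,\partial v)$ is a morphism $E(a,b)\to X$.

Rescaling a coordinate at which the minimum for $\partial v$ is attained gives $\lambda\colon P\to P_b$ with $\lambda\partial v=1$. We claim that $\lambda\partial$ is a morphism $P\to P_a$. If not, some multiple $v'$ of a basis vector has $\lambda\partial v'=1$ and $\nu(v')>a$. The first condition forces $\nu(\partial v')\leq b$, which contradicts minimality.

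Hence $\binom{\lambda\partial}{\lambda}$ is a morphism $X\to E(a,b)$. Its composite with $(v,\partial v)$ is $1+(\lambda v)\delta$, a unit of $\C[[\delta]]$. Idempotents split in $\cP(L)$ and hence in $\cF(L)$. So $E(a,b)$ is a summand of $X$, and we conclude by induction on $r$.
\end{proof}

If $a\leq c$, $b\leq d$ and all four objects below are defined, there is a conflation
\begin{equation}\label{eq:ses}
 0\to E(a,b)\xrightarrow{\binom11}E(c,b)\oplus E(a,d)\xrightarrow{(1,-1)}E(c,d)\to0 .
\end{equation}

\subsection{Lattices and the subcategory $\cL_n^{\mathrm f}$}

Put $W=\C[[z]][y^{\pm1}]$, so that $V=\C[y]+zW$, and put $t=z^n$. The grading by $\Z/n\oplus\Z$ has $\C[[t]]$ in degree zero and
\[
 \deg z=(1,0),\qquad\deg x=(0,1),\qquad\deg y=(0,-1).
\]

\begin{lemma}\label{L:V}
The $V$-lattices are the finite direct sums of shifts of $V$ and $W$. Every short exact sequence of $V$-lattices splits.
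\end{lemma}

\begin{proof}
Such sums are lattices because $zW\subset V$. Conversely, let $M$ be a lattice and $M'=M[y^{-1}]$. The nonzero homogeneous ideals of $W$ are the $z^iW$, so $M'$ is graded free of finite rank over $W$. We have $zM'\subseteq M\subseteq M'$, and $M/zM'$ is a graded $\C[y]$-submodule which generates the $\C[y^{\pm1}]$-module $M'/zM'$.

For fixed $i\in\Z/n$, identify the components of $M'/zM'$ of degrees $(i,j)$ by powers of $y$. The components of $M/zM'$ then form an exhaustive chain of subspaces of a finite dimensional space. Bases adapted to these chains give a homogeneous basis $(\bar e_l)$ of $M'/zM'$ such that $M/zM'$ is a direct sum of modules $\C[y]\bar e_l$ and $\C[y^{\pm1}]\bar e_l$. Lift it to a homogeneous basis $(e_l)$ of $M'$. Then $M$ is the corresponding sum of modules $Ve_l$ and $We_l$.

Now let $M\to N$ be a surjection of lattices. Taking preimages of summands, we may assume that $N$ is a shift of $V$ or $W$. Its graded submodules form a chain, so some indecomposable summand of $M$ maps onto $N$. A nonzero map between lattices of rank one is injective, so this gives a splitting.
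\end{proof}

\begin{proposition}\label{P:lattices}
There are equivalences $\cL_n\simeq\cF(\oL_n)$ and $\cL_n^{\mathrm f}\simeq\cF(L_n)$ under which short exact sequences correspond to conflations. In particular both categories are Frobenius, and $\sL_n^{\mathrm f}\simeq\cC_n$ is a thick subcategory of $\sL_n$.
\end{proposition}

\begin{proof}
Inside $\C((z))[y^{\pm1}]$, whose degree zero part is $\K$, put
\[
 P_{(2i-1,j)}=z^{-i}y^{-j}V,\qquad P_{p_{2i}}=z^{-i}W .
\]
These modules represent all shifts of $V$ and $W$. We have $P_{\sigma a}=t^{-1}P_a$ and $P_{a+1}=y^{-1}P_a$, and $P_a\subseteq P_b$ if and only if $a\leq b$. The degree zero maps $P_a\to P_b$ are the $f\in\K$ with $fP_a\subseteq P_b$. By Lemma \ref{L:V}, this identifies $\cP(\oL_n)$ with the category of $V$-lattices.

As $R_n$ is free over $V$, an $R_n$-lattice is a $V$-lattice. Conversely, a $V$-linear embedding of an $R_n$-module into a free $V$-module $F$ induces an $R_n$-linear embedding into the free $R_n$-module $\Hom_V(R_n,F)$. So an $R_n$-lattice is a $V$-lattice $P$ with an action of $x$. For degree reasons $x=y^{-1}\partial$, where $\partial$ is a matrix over $\K$. This operator preserves $P$ if and only if $\partial$ maps $P\{1\}$ to $P$, and the equation $x^2=ty^{-2}$ becomes $\partial^2=t$.

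The claim on exact sequences follows from Lemma \ref{L:V}. Since $W$ is not finitely generated over $V$, a lattice is finitely generated exactly when no $P_{p_i}$ occurs in it.
\end{proof}

From now on we identify $\cL_n$ with $\cF(\oL_n)$. Its indecomposable projective-injective objects are the shifts of $R_n$, which are the edges of the polygon, and the shifts $E(p_i,p_i)$ of $R_n[y^{-1}]$. We call the latter \emph{degenerate}.

\section{Equivalences of categories}

\subsection{$\cL_n$ and the Paquette--Y{\i}ld{\i}r{\i}m completion}

Let $\mathcal N\subset\cC_{2n}$ consist of the finite sums of arcs $E(a,b)$ with $a$ and $b$ in one and the same even block. The category $\oC_n$ is defined in \cite{PY} as the Verdier quotient $\cC_{2n}/\mathcal N$.

\begin{theorem}\label{T:PY}
The map $\pi\colon L_{2n}\to\oL_n$ induces a triangle equivalence $\oC_n\simeq\sL_n$.
\end{theorem}

\begin{proof}
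Replacing $P_a$ by $P_{\pi a}$ and keeping all matrices defines an exact functor $\pi_*\colon\cF(L_{2n})\to\cF(\oL_n)$ which preserves projective-injective objects. It induces a triangle functor of stable categories. The image $E(\pi a,\pi b)$ of an arc is projective-injective exactly when the arc lies in $\mathcal N$. We therefore obtain a triangle functor $\Phi\colon\oC_n\to\sL_n$ which kills no nonzero object. Every arc of $\oL_n$ lifts to $L_{2n}$, so $\Phi$ is dense by Proposition \ref{P:objects}.

To see that $\Phi$ is full, let $\rho$ be the automorphism of $L_{2n}$ which subtracts $1$ on the even blocks and fixes the odd blocks pointwise. It commutes with $\sigma$ and with $a\mapsto a+1$, and $\pi\rho=\pi$. For $X\in\cF(L_{2n})$ and $m\geq0$, the identity matrix is a morphism $\iota_m\colon\rho_*^mX\to X$. As $\pi_*\iota_m$ is the identity, the cone of $\iota_m$ lies in $\mathcal N$.

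If $\pi a\leq\pi b$, then $\rho^ma\leq b$ for $m\gg0$. So the matrix of any $f\colon\pi_*X\to\pi_*Y$ is a morphism $f'\colon\rho_*^mX\to Y$ for large $m$, and $f=\Phi(f'\iota_m^{-1})$.

Faithfulness follows by a standard argument. Suppose that $\Phi f=0$, and take a triangle $X\xrightarrow{f}Y\xrightarrow{g}Z\to\Sigma X$. Then $\Phi g$ is a split monomorphism, so by fullness $\Phi(rg)=1$ for some $r$. The cone of $rg$ is killed by $\Phi$ and is therefore zero. Thus $g$ is a split monomorphism and $f=0$.
\end{proof}

\subsection{The dg algebra $S_n$}

Let $S_n$ be the algebra of lower triangular matrices of size $2n-1$ over $\C[y^{\pm1}]$ whose diagonal entries in the odd positions lie in $\C[y]$. We regard it as a dg algebra with $\deg y=-1$ and zero differential. It is the graded endomorphism algebra of a fan of arcs. The resulting description of $\oC_n$ is due to Godinho and Murphy \cite{GM1}; we include the short proof which our model provides.

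\begin{proposition}\label{P:Perf}
There is a triangle equivalence $\sL_n\simeq\Perf(S_n)$, induced by a dg functor.
\end{proposition}

\begin{proof}
For $1\leq i\leq2n-1$ put $c_i=\pi(i,0)$ and $X_i=E(p_0,c_i)$, and let $X=\bigoplus X_i$. The suspensions of the $X_i$ are all the arcs $E(p_0,c)$. Any other arc can be written as $E(c,d)$ with $p_0<c<d<\sigma p_0$, and \eqref{eq:ses} gives a triangle
\begin{equation}\label{eq:cone}
 E(p_0,c+1)\to E(p_0,d)\to E(c,d)\to\Sigma E(p_0,c+1).
\end{equation}
So $X$ generates $\sL_n$.

The monomial $y^m$ is allowed in position $(j,i)$ of $S_n$ exactly when $c_i\leq c_j+m$. Send it to the cocycle $u^m\in\dHom^{-m}(X_i,X_j)$. This defines a homomorphism of dg algebras $S_n\to\dHom(X,X)$. By Proposition \ref{P:Hom}, the stable morphisms between arcs $E(p_0,a)\to E(p_0,b)$ have the identity matrix as a basis if $a\leq b$, and vanish otherwise. So our homomorphism is a quasi-isomorphism. Idempotents split in $\sL_n$, and hence $\dHom(X,-)$ is an equivalence onto $\Perf(S_n)$ by \cite{Ke}.
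\end{proof}

\subsection{$\cL_n$ and a right noetherian ring}

For $n\geq2$ the ring $S_n$ is noetherian on neither side. We repair one side by tilting. Let $e_i$ be the diagonal idempotents, so that the rows $e_1S_n\subset e_2S_n\subset\cdots$ form a chain of graded projective modules. For $1\leq j<n$ put $N_j=e_{2j}S_n/e_{2j-1}S_n$, and define
\begin{gather*}
 T'=\bigoplus_{j=1}^{n-1}e_{2j}S_n,\qquad T''=e_{2n-1}S_n\oplus\bigoplus_{j=1}^{n-1}N_j,\qquad T=T'\oplus T'',\\
 \Gamma_n=\End_{S_n}(T),\qquad B_n=\Gamma_n[x]/(x^2).
\end{gather*}
Here $\Gamma_n$ is the graded algebra of all endomorphisms, and $x$ is central of degree $1$. Note that $B_1=\C[x,y]/(x^2)$.

\begin{lemma}\label{L:tilt}
The ring $\Gamma_n$ is right noetherian of finite right global dimension, and $\Perf(\Gamma_n)\simeq\Perf(S_n)$.
\end{lemma}

\begin{proof}
For a module $M$, the kernel and cokernel of $Me_{2j}\to Me_{2j-1}$ are $\Hom(N_j,M)$ and $\Ext^1(N_j,M)$. For $M=N_j$ this map is the projection $\C[y^{\pm1}]\to\C[y^{\pm1}]/\C[y]$. For each other listed summand $M$ of $T$ it is bijective. Also $Me_{2n-1}=0$ for each listed summand other than $e_{2n-1}S_n$. Hence $\Ext^{>0}_{S_n}(T,T)=0$ and
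\[
 \Gamma_n=\begin{pmatrix}\End(T')&0\\ \Hom(T',T'')&\C[y]^n\end{pmatrix}.
\]
The ring $\End(T')$ consists of all lower triangular matrices of size $n-1$ over $\C[y^{\pm1}]$, and the right $\End(T')$-module $\Hom(T',T'')$ is finitely generated over $\C[y^{\pm1}]$. The first claim follows from the standard results on triangular matrix rings \cite[1.1.7 and 7.5.1]{MR}.

Regard $T$ as a dg bimodule with zero differential. It is perfect over $S_n$, and it generates $\Perf(S_n)$ since $e_{2j-1}S_n$ is the kernel of $e_{2j}S_n\to N_j$. The vanishing of $\Ext^{>0}$ makes $\Gamma_n\to\mathrm{RHom}_{S_n}(T,T)$ a quasi-isomorphism. So $-\otimes^{\mathbf L}_{\Gamma_n}T$ is an equivalence.
\end{proof}

Call a graded ring \emph{regular coherent} if each finitely presented graded module has a finite resolution by finitely generated graded projectives. We will use the following well-known fact twice.

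\begin{lemma}\label{L:CE}
Over a regular coherent graded ring, consider the homotopy category of finitely generated graded projective modules with a square-zero endomorphism of a fixed degree. It is generated, as a triangulated category, by the objects with zero differential.
\end{lemma}

\begin{proof}
Let $M$ be an object. The cokernel of its differential is finitely presented. Hence the boundaries, the cycles and the cohomology have finite resolutions by finitely generated projectives. Applying the horseshoe lemma twice gives a finite Cartan--Eilenberg resolution $0\to M_r\to\dots\to M_0\to M\to0$. Each $M_i$ is the sum of a contractible object and an object with zero differential. As $M$ is projective, the resolution splits when the differentials are forgotten, so it breaks up into triangles.
\end{proof}

Let $\MCM^\Z B_n$ consist of the finitely generated graded modules $M$ with $\Ext^{>0}_{B_n}(M,B_n)=0$.

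\begin{theorem}\label{T:B}
The ring $B_n$ is right noetherian of finite right self-injective dimension, and
$\underline{\MCM}^\Z B_n\simeq\Dsg^\Z(B_n)\simeq\oC_n$.
\end{theorem}

\begin{proof}
Up to shift, $B_n\cong\Hom_{\Gamma_n}(B_n,\Gamma_n)$, and so $\Ext^i_{B_n}(M,B_n)\cong\Ext^i_{\Gamma_n}(M,\Gamma_n)$. With Lemma \ref{L:tilt} this gives the first claim. It also shows that a finitely generated module is MCM exactly when it is projective over $\Gamma_n$.

As in \cite{ACFGS}, read $x$ as a differential. Then $\MCM^\Z B_n$ is the Frobenius category of dg $\Gamma_n$-modules whose underlying module is finitely generated projective. Its projective-injective objects are the projective $B_n$-modules in it, and its stable category is the homotopy category. Every finitely generated graded $B_n$-module has an MCM syzygy, so the stable category is $\mathrm D^b(\mathrm{mod}^\Z B_n)/\mathrm K^b(\mathrm{proj}^\Z B_n)$ by \cite{KV}.

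By Lemma \ref{L:CE} all these dg modules are homotopically projective and perfect. They include the suspensions of $\Gamma_n$ and are closed under cones. Their endomorphism rings are finite dimensional, since $\Gamma_n$ is finite dimensional in each degree, so idempotents of the stable category lift and split. Thus the stable category is $\Perf(\Gamma_n)$. Now apply Lemma \ref{L:tilt}, Proposition \ref{P:Perf} and Theorem \ref{T:PY}.
\end{proof}

\subsection{$\cL_n$ and homotopy colimits}\label{S:Fisher}

Let $\mathcal A$ be the dg category \eqref{eq:dg} of finitely generated lattices, so that $\cC_n$ is the subcategory of compact objects of the derived category $\mathrm D(\mathcal A)$. A \emph{ray} is a sequence of arcs $X_m=E(a,b+m)$ or $X_m=E(a+m,b+m)$ of $\cC_n$, $m\geq0$, connected by identity matrices. Let $\oD_n\subset\mathrm D(\mathcal A)$ consist of the finite sums of arcs and of homotopy colimits of rays.

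\begin{proposition}\label{P:Fisher}
The functor $F\colon X\mapsto\dHom(-,X)|_{\mathcal A}$ is a triangle equivalence $\sL_n\simeq\oD_n$.
\end{proposition}

\begin{proof}
The union $X$ of a ray $(X_m)$ is the lattice obtained by replacing each moving endpoint by the next accumulation point. Every arc outside $\cC_n$ arises in this way. We have $FX=\varinjlim FX_m$, so $FX$ is the homotopy colimit of the ray.

For $Y\in\cL_n$ and fixed $i$, the restriction $\dHom^i(X,Y)\to\dHom^i(X_m,Y)$ is bijective for $m\gg0$, by the definition of morphisms in $\cP(\oL_n)$. The same then holds in cohomology. The Milnor sequence and Yoneda's lemma give
\[
 \Hom(FX,FY)=\varprojlim\sHom(X_m,Y)=\sHom(X,Y).
\]
For finitely generated $X$ this is Yoneda's lemma itself. So the triangle functor $F$ is fully faithful with essential image $\oD_n$.
\end{proof}

For $n=1$, Proposition \ref{P:Perf} identifies $\mathrm D(\mathcal A)$ with the localising subcategory of $\mathrm D(\C[y])$ generated by $\C$. Rays of the first kind become, up to suspension, tails of Fisher's sequence $\C[y]/(y)\to\Sigma^{-1}\C[y]/(y^2)\to\cdots$. Rays of the second kind have degenerate union. Hence $\oD_1\simeq\oD$, and Theorem \ref{T:A} is proved.

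\section{The combinatorial model and triangulations}

\subsection{Four kinds of arcs}

We use the terminology of \cite{GM2}. An arc is \emph{short}, of \emph{length} $\ell\geq1$, if it can be labelled $E(a,a+\ell+1)$. The other arcs of $\cC_n$ are \emph{long}. A \emph{limit arc} has one endpoint at an accumulation point, and a \emph{double limit arc} has two. Long arcs and double limit arcs exist exactly when $n\geq2$. Put $\End^*X=\bigoplus_i\Hom(X,\Sigma^iX)$, computed in $\sL_n\simeq\oC_n$.

\begin{lemma}\label{L:types}
Let $X$ be an arc.
\begin{enumerate}
\item The space $\End^iX$ is nonzero exactly in the following degrees.
\[
\begin{array}{l|l}
\text{short of length }\ell& 1-\ell\leq i\leq0\ \text{ or }\ 2\leq i\leq\ell+1\\
\text{long}& i\neq1\\
\text{limit}& i\leq0\\
\text{double limit}&\text{all }i
\end{array}
\]
\item If $X$ is not short, then $\End^{-1}X$ contains an element that is not nilpotent.
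\item If $X$ is long, then any two elements of positive degree in $\End^*X$ have product zero.
\item If $X$ is short of length $\ell$, then some product of $\ell$ non-invertible homogeneous elements of $\End^*X$ is nonzero.
\item If $X$ is short and $Y$ is any object, then $\{i\mid\Hom(X,\Sigma^iY)\neq0\}$ is finite. It is non-empty if $n=1$ and $Y$ is a short arc.
\end{enumerate}
\end{lemma}

\begin{proof}
This is deduced from Proposition \ref{P:Hom} in Appendix \ref{A:End}.
\end{proof}

By (1), the graded algebra $\End^*X$ determines the kind of $X$, and its length if $X$ is short. There are finitely many double limit arcs. The suspension acts freely, with finitely many orbits, on the limit arcs and on the short arcs of a given length. For $n\geq2$, Proposition \ref{P:Hom} gives nonzero morphisms
\begin{equation}\label{eq:maps}
 E(p_0,p_2)\to E\big(p_0,(3,0)\big)\qquad\text{and}\qquad E(p_0,p_2)\to E\big((1,0),(3,0)\big)
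\end{equation}
from a double limit arc to a limit arc and to a long arc.

\subsection{Triangulations}

Two arcs \emph{cross} if they have labels $(a,b)$ and $(c,d)$ with $a<c<b<d<\sigma a$. A \emph{triangulation} is a maximal set of pairwise non-crossing arcs. The next definition is the one of \cite{ACFGS}, which builds on \cite{BGMS}, except that degenerate summands are not counted. Such summands have no counterpart over $\C[x,y]/(x^2)$.

\begin{dfn}\label{D:mar}
A full subcategory of $\cL_n$, closed under finite sums and summands, is \emph{almost rigid} if the middle term of each non-split extension between two of its indecomposables has at most one non-degenerate indecomposable summand.
\end{dfn}

\begin{theorem}\label{T:mar}
The maximal almost rigid subcategories of $\cL_n$ are those whose indecomposables are the projective-injective ones together with the arcs of a triangulation.
\end{theorem}

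\begin{proof}
For two arcs we have $\Ext^1(E(c,d),E(a,b))\cong\sHom(E(c+1,d+1),E(b,\sigma a))$. By Proposition \ref{P:Hom} this is nonzero, and then one-dimensional, exactly when the labels can be chosen with
\[
 a<c,\qquad c+1\leq b<d,\qquad d+1\leq\sigma a .
\]
These inequalities hold for crossing arcs. Whenever they hold, \eqref{eq:ses} is defined. It does not split, since neither middle summand is isomorphic to $E(a,b)$. So every non-split extension has middle term $E(c,b)\oplus E(a,d)$. Both summands are non-degenerate exactly when $c<b$ and $d<\sigma a$, that is, when the arcs cross. Thus a subcategory is almost rigid if and only if no two of its arcs cross.
\end{proof}

\section{Noetherian singularities with infinite type $A$ combinatorics}

Let $A$ be a commutative noetherian ring graded by an abelian group $G$, and let $\Lambda$ be a graded $A$-algebra which is finitely generated as an $A$-module. For $X,Y\in\Dsg^G(\Lambda)$ put
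\[
 H(X,Y)=\bigoplus_{g\in G}\Hom(X,Y(g)).
\]
An element of $A_g$ acts as a natural transformation $X\to X(g)$, and composition is $A$-bilinear. We recall two standard facts. First, for every $X$ the object $X\oplus\Sigma X$ lies in the Verdier quotient itself, so for every sufficiently large $i$ it is the $i$-th suspension of a module. Second, for modules $M$ and $N$ we have \cite{KV}
\begin{equation}\label{eq:colim}
 H(M,N)=\varinjlim_i\sHom_\Lambda(\Omega^iM,\Omega^iN).
\end{equation}
So $H(M,M)$ is a direct limit of finite $A$-algebras. It follows that $H(X,X)$ is integral over $A$ for every $X$.

\subsection{Algebras finite over a commutative ring}

The idea is that double limit arcs prevent the degree shifts from rotating the polygon, whereas short arcs force them to do so.

\begin{theorem}\label{T:nogo}
If $n\geq2$, then $\Dsg^G(\Lambda)$ is not equivalent to $\oC_n$.
\end{theorem}

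\begin{proof}
Suppose that the categories are equivalent, and identify them. Let $D\to X$ be the first morphism in \eqref{eq:maps}. The degree shifts preserve the kinds of arcs. So there are a subgroup $G'\leq G$ of finite index and a homomorphism $w\colon G'\to\Z$ with $D(g)\cong D$ and $X(g)\cong\Sigma^{w(g)}X$ for $g\in G'$.

Assume that $w(g)>0$ for some $g$. An isomorphism $v\colon D\to D(g)$ satisfies an equation $v^r+a_1v^{r-1}+\dots+a_r=0$ in $H(D,D)$, and we may take $a_j\in A_{jg}$. Some $a_j$ acts non-trivially on $D$. It then acts invertibly, because $D(jg)\cong D$ and $\End D=\C$. But $a_j$ acts as zero on $X$, by Lemma \ref{L:types}(1). This contradicts $\Hom(D,X)\neq0$. Hence $w=0$.

Let $C$ be the cone of a nonzero map $X\to\Sigma^{-1}X$. It is a short arc by \eqref{eq:cone}. The map is unique up to a scalar, so $C(g)\cong C$ for $g\in G'$. Thus the $C(g)$ with $g\in G$ fall into finitely many isomorphism classes, and Lemma \ref{L:types}(5) shows that for each object $Y$
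\begin{equation}\label{eq:vanish}
 H(C,\Sigma^iY)=0\qquad\text{for }i\gg0 .
\end{equation}

Let $I\subset A$ be the annihilator of $H(C,C)$. If a homogeneous element of $A/I$ is not nilpotent, then one of its powers has degree in $G'$ and is invertible in $H(C,C)$. The inverse is integral over $A/I$, and so lies in $A/I$. Hence every homogeneous element of the noetherian ring $A/I$ is nilpotent or invertible. It follows that $A/I$ and $\Lambda/I\Lambda$ have finite length as graded modules. In particular $\Lambda/I\Lambda$ has finitely many simple graded modules up to shift. By \eqref{eq:vanish} there is therefore an $i_0$ such that $H(C,\Sigma^iN)=0$ for all $i\geq i_0$ and all finitely generated graded $\Lambda/I\Lambda$-modules $N$.

Write $C\oplus\Sigma C\cong\Sigma^iM$, with $M$ a module and $i\geq i_0$. Let $K$ be the Koszul complex on a finite set of homogeneous generators of $I$. The cohomology of $M\otimes_AK$ is killed by $I$ and lies in non-positive degrees, so $H(C,\Sigma^i(M\otimes_AK))=0$. On the other hand, $I$ acts as zero on $M$ in $\Dsg^G(\Lambda)$. So $M\otimes_AK$ is obtained from $M$ by repeatedly taking cones of zero maps, and has $M$ as a direct summand. This gives $H(C,C)=0$, a contradiction.
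\end{proof}

\subsection{Commutative singularities}

\begin{theorem}\label{T:converse}
Let $(A,\fm,k)$ be a graded singularity of dimension $d$. Suppose that a thick subcategory $\cT\subseteq\Dsg^G(A)$ contains all $k(g)$ and is equivalent to $\cC_n$ or $\oC_n$. Then $n=1$, $d\geq1$, and the $\fm$-adic completion of $A$ is isomorphic to $\C[[x_0,\dots,x_d]]/(f)$ with
\[
 f=x_1^2+x_2^2+\dots+x_d^2\quad(A_\infty)\qquad\text{or}\qquad f=x_0x_1^2+x_2^2+\dots+x_d^2\quad(D_\infty).
\]
Conversely, each of these rings is the completion of a graded singularity with $\Dsg^G(A)\simeq\oC_1$.
\end{theorem}

Here the dimension is that of $A_\fm$. We do not assume that $A$ is Gorenstein, or even Cohen--Macaulay.

\begin{proof}
The ring $A$ is finitely generated over the noetherian local ring $A_0$ \cite{GY}. By \eqref{eq:colim}, passing to $A\otimes_{A_0}\widehat{A_0}$ tensors all morphism spaces with $\widehat{A_0}$. This does not change $\cT$, whose morphism spaces are finite dimensional. So we may assume that $A_0$ is complete. Then each $A_g$ is complete. Choosing minimal homogeneous generators of $\fm$, we can write $A$ as a quotient of the ring $Q$ of finite sums of homogeneous power series in these generators.

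Since $\cT\neq0$, the local ring $A_\fm$ is not regular. Consider the $(\Z\times G)$-graded algebras
\[
 \mathsf E=\Ext^*_A(k,k),\qquad\widehat{\mathsf E}=\bigoplus_iH(k,\Sigma^ik).
\]
They are the cohomology and the stable cohomology of the residue field of $A_\fm$. For any non-regular local ring the map $\mathsf E\to\widehat{\mathsf E}$ is injective, by a theorem of Martsinkovsky \cite{Mar}; see also \cite{AV}.

\smallskip
\emph{Step 1: $A_\fm$ is a complete intersection.}
If $k$ is a sum of $N$ arcs, then so is each $\Sigma^ik(g)$. By Proposition \ref{P:Hom}, the bigraded components of $\widehat{\mathsf E}$, and hence those of $\mathsf E$, have dimension at most $N^2$.

Construct the acyclic closure of $k$ over $A$ with homogeneous variables. It is a minimal resolution \cite[Section 6.3]{Av}, so it has at most $N^2$ basis monomials in each bidegree. If $A_\fm$ is not a complete intersection, there are variables in every positive homological degree \cite{Ha}. The bidegrees of the infinitely many even variables satisfy a linear relation in the finitely generated group $\Z\times G$. So there are distinct monomials $\mu,\mu'$ in the even variables with the same bidegree. The $N^2+1$ monomials $\mu^j(\mu')^{N^2-j}$ then share a bidegree, a contradiction.

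\smallskip
\emph{Step 2: $A_\fm$ is a hypersurface.}
We first show that $\widehat{\mathsf E}$ has a non-nilpotent element of negative cohomological degree. If some summand of $k$ is an arc that is not short, this is Lemma \ref{L:types}(2). Otherwise let $X$ be a short summand. All $X(g)$ lie in $\cT$ and are short of the same length. Hence $X(g)\cong\Sigma^{w_X(g)}X$ for a homomorphism $w_X$ defined on a subgroup of finite index. If $w_X(g)>0$, an isomorphism $X\to\Sigma^{-w_X(g)}X(g)$ is the required element. If all $w_X$ vanish, then $\widehat{\mathsf E}^i=0$ for $i\gg0$, as in \eqref{eq:vanish}. This is impossible because $A_\fm$ is not regular.

Suppose now that the codimension is at least two. We show that no such element exists, by an argument of the kind used in \cite{BC,AV}. The Eisenbud operators $\chi_1,\chi_2,\dots$ are central of degree two in $\widehat{\mathsf E}$, and $\mathsf E$ is free over the polynomial ring on them \cite[Sections 9.1 and 10.2]{Av}. Moreover $\widehat{\mathsf E}^i=\mathsf E^i$ for $i>d$, and multiplication followed by a trace is a perfect pairing $\widehat{\mathsf E}^i\times\widehat{\mathsf E}^{d-1-i}\to\C$ \cite{Bu}.

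Let $v\in\widehat{\mathsf E}^{-m}$ with $m>0$. For large $r$, both $\chi_1^rv$ and $\chi_2^rv$ lie in $\mathsf E$. From $\chi_2^r(\chi_1^rv)=\chi_1^r(\chi_2^rv)$ and freeness we get $\chi_1^rv\in\chi_1^r\mathsf E^{-m}=0$. For any $v'\in\widehat{\mathsf E}^{d-1+3m}$, the product $vv'$ lies in $\mathsf E$ and is killed by $\chi_1^r$, so it vanishes. Thus $v^3v'=0$ for all such $v'$, and $v^3=0$. This contradiction shows that $A=Q/(f)$, with $f\neq0$ homogeneous of some degree $h$ and of order at least two.

\smallskip
\emph{Step 3: $n=1$.}
Now $\Sigma^2\cong(h)$ as functors, and each $H(X,Y)$ is a finitely generated $A$-module \cite{Ei,Bu}. Short arcs are not periodic, so $h$ has infinite order. Therefore
\[
 \bigoplus_m\End^{2m}X\cong\bigoplus_m\Hom(X,X(mh))
\]
is a noetherian module over $\bigoplus_mA_{mh}$, and in particular a noetherian ring. For a long arc this ring is nonzero in all positive degrees, while products of elements of positive degree vanish, by Lemma \ref{L:types}. So these elements generate a right ideal that is not finitely generated. Hence there are no long arcs, and $n=1$.

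Let $\cT_0\subseteq\cT$ be the thick subcategory generated by the $k(g)$. For $Y\in\cT_0$ the space $H(Y,Y\oplus\Sigma Y)$ is finite dimensional, and so is $\End^*Y$. Thus the indecomposables $Y$ of $\cT_0$ are short arcs. As $n=1$, they satisfy $Y(g)\cong\Sigma^{w_Y(g)}Y$ for all $g\in G$. For two of them, the finite non-empty set $\{i\mid\Hom(Y,\Sigma^iY')\neq0\}$ is invariant under translation by $w_Y(g)-w_{Y'}(g)$. So $w=w_Y\colon G\to\Z$ is independent of $Y$, and $w(h)=2$.

\smallskip
\emph{Step 4: the equation.}
The usual proof of the splitting lemma can be run with homogeneous substitutions. So we may assume that
\[
 f=f'(x_1,\dots,x_c)+q(z_1,\dots,z_r)
\]
in homogeneous coordinates, where $q$ is a non-degenerate quadratic form and $f'$ has order at least three. Put $w_j=w(\deg x_j)$.

The algebra $\mathsf E$ is the Clifford algebra over $\C[\chi]$ of $\pm\chi$ times the quadratic part of $f$ \cite{Sj}, \cite[Section 10.2]{Av}, and $\widehat{\mathsf E}=\mathsf E[\chi^{-1}]$ \cite[8.4]{AV}. Thus $\widehat{\mathsf E}$ is the graded tensor product of two factors. One is the Clifford algebra $\mathrm{Cl}$ of $\pm\chi q$ over $\C[\chi^{\pm1}]$. The other is an exterior algebra on generators $\xi_1,\dots,\xi_c$ of bidegrees $(1,-\deg x_j)$.

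As $q$ is non-degenerate, $\mathrm{Cl}$ is graded semisimple. Let $\epsilon$ be a primitive idempotent of its part of bidegree zero. Then $\Delta=\epsilon\,\mathrm{Cl}\,\epsilon$ is a graded division algebra whose nonzero components are one-dimensional. Since $\epsilon$ commutes with the $\xi_j$,
\[
 \epsilon\widehat{\mathsf E}\epsilon=\bigoplus_{U\subseteq\{1,\dots,c\}}\Delta\prod_{j\in U}\xi_j .
\]
Every non-invertible homogeneous element of this algebra lies in the ideal generated by the $\xi_j$, whose $(c+1)$-st power is zero. So the summand $X$ of $k$ cut out by $\epsilon$ is indecomposable. It is a short arc, and its length satisfies $\ell\leq c$ by Lemma \ref{L:types}(4).

The component of $\Delta$ of bidegree $(i,g)$ is nonzero exactly when $\Sigma^iX(g)\cong X$, that is, when $i+w(g)=0$. Computing the Hilbert series of $\End^*X$ in two ways gives
\[
 \prod_{j=1}^c\big(1+s^{1-w_j}\big)=\sum_{i=1-\ell}^{0}s^i+\sum_{i=2}^{\ell+1}s^i .
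\]
Hence $2^c=2\ell\leq2c$, and $c=\ell\in\{1,2\}$.

If $c=1$, then $w_1=-1$. Since $w(h)=2$, no power of $x_1$ has degree $h$. So $f'=0$, and $f$ is of type $A_\infty$.

If $c=2$, then $w_1=2$ and $w_2=-2$ after renumbering. So $f'=\sum_{m\geq1}\lambda_mx_1^{m+1}x_2^m$ with $\lambda_m\in\C$. Suppose that $\lambda_1=0$. Then $f\in J^2$ for $J=(x_1^2,x_2^2,z_1,\dots,z_r)$; ideals with this property are also the tool of \cite{BGS}. Tate's resolution \cite{Ta} of the $A$-module $M=Q/J$ has all its entries in $J$. So for $i>d$ the module $H(M,\Sigma^iM)=\Ext^i_A(M,M)$ is nonzero and free over $Q/J$. In particular, it is not killed by $x_1x_2$.

However, $M$ has finite length and so lies in $\cT_0$. On each indecomposable summand $Y$ of $M$ in $\cT_0$, the element $x_1x_2$ acts nilpotently, by a map $Y\to Y(\deg x_1x_2)\cong Y$. As $\End Y=\C$, this map is zero, which is a contradiction. Hence $\lambda_1\neq0$. Absorbing a unit into $x_2$ gives $f'=x_1^2x_2$, and $f$ is of type $D_\infty$.

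\smallskip
\emph{Step 5: the converse.}
For $d=1$ this is due to \cite{ACFGS} and \cite{CGK}. The $A_\infty$ curve is covered by \eqref{eq:source}. We recall why $A=\C[x,y]/(x^2y)$, with $\deg x=1$ and $\deg y=-1$, also works. Here $\Sigma^2\cong(1)$. The suspensions of $M=A/(x)$ build $k$ and $A/(x^2)$, which is a shifted syzygy of $A/(y)$. So $M$ is a generator. Its factorisation $(x,xy)$ shows that $\End^iM$ is $\C$ for $i\leq0$ and zero for $i>0$, and that a class of degree $-1$ squares to $\pm y$. Hence $\End^*M\cong S_1$. This algebra is free, so the dg endomorphism algebra is formal, and $\Dsg^\Z(A)\simeq\Perf(S_1)$ by \cite{Ke}.

To raise the dimension we use Kn\"orrer's double cover \cite{Kn}. Replace $Q/(f)$ by $Q[z]/(z^2-f)$, graded by $(G\oplus\Z\zeta)/(2\zeta-h)$ with $\deg z=\zeta$. The group $G$ has two cosets in this group. Decomposing along them identifies graded MCM modules over the new ring with $G$-graded matrix factorisations of $f$, and free modules with trivial factorisations. So the singularity category does not change.
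\end{proof}

\subsection{Factorisations of finite rank}

The categories $\cC_n$ come from finitely generated modules over the non-noetherian hypersurfaces $R_n$. A tensor product argument familiar from support theory shows that their completions behave differently.

\begin{proposition}\label{P:coherent}
Let $f$ be a homogeneous element of a commutative regular coherent graded ring. For $n\geq2$, the category $\oC_n$ is not equivalent to the idempotent completion of the homotopy category of graded matrix factorisations of $f$ with finitely generated projective components.
\end{proposition}

\begin{proof}
Suppose that it is. The sums of double limit arcs form a thick subcategory $\mathcal V$, since they are represented by the lattices on which $y$ is invertible. We have $\mathcal V\cap\cC_n=0$, and both subcategories are stable under degree shifts by Lemma \ref{L:types}(1). Adding to each object in the second morphism of \eqref{eq:maps} its suspension, we find factorisations $M\in\mathcal V$ and $N\in\cC_n$ with $\Hom(M,N)\neq0$.

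Let $M^\vee$ be the dual factorisation of $-f$. Both $M^\vee\otimes N$ and $M\otimes M^\vee$ are factorisations of $0$. By Lemma \ref{L:CE}, tensoring with a factorisation of $0$ preserves every thick subcategory that is stable under degree shifts. Hence $M\otimes M^\vee\otimes N\in\mathcal V\cap\cC_n=0$. But $M^\vee$ is a retract of $M^\vee\otimes M\otimes M^\vee$. So $M^\vee\otimes N$ is contractible and $\Hom(M,N)=0$, a contradiction.
\end{proof}

\appendix
\section{Calculations with arcs}

\subsection{Proof of Proposition \ref{P:Hom}}\label{A:Hom}

The matrices over $\K$ which commute with $\delta$ form the field $\C((\delta))$. The morphisms $E(a,b)\to E(c,d)$ form a nonzero proper $\C[[\delta]]$-submodule of it, which must be $\delta^j\C[[\delta]]$ for some $j$. For an endomorphism ring $j=0$. In general we can relabel $(c,d)$ so that $j=0$. If the two objects are isomorphic, the identity matrix is then an isomorphism, and $(a,b)=(c,d)$. This proves (1).

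Take any labels for which the identity matrix is a morphism, that is, with $a\leq c$ and $b\leq d$. For $s\colon P_a\oplus P_b\to P_{c+1}\oplus P_{d+1}$ we compute
\[
 \delta s+s\delta=(s_{12}+ts_{21})\cdot1+(s_{11}+s_{22})\,\delta .
\]
Taking $s=\mathrm{diag}(1,0)$ shows that $\delta$, and hence all of $\delta\C[[\delta]]$, is stably zero. The identity matrix is stably zero if and only if $1$ lies in the sum of the fractional ideals $\Hom(P_b,P_{c+1})$ and $t\Hom(P_a,P_{d+1})$. This happens if and only if it lies in one of them, which means $b\leq c+1$ or $\sigma a\leq d+1$. So the inequalities in (2) are sufficient. Applying the same computation to the labels with $j=0$ gives the rest of (2). \qed

\subsection{Proof of Lemma \ref{L:types}}\label{A:End}

Let $X=E(a,b)$ and apply Proposition \ref{P:Hom} to $\Sigma^iX\cong E(a-i,b-i)$. Only the labels $(a-i,b-i)$ and $(b-i,\sigma a-i)$ can satisfy the inequalities there. Indeed, any other choice would put $a$, $b$ and $\sigma a$ into a single block. So in the dg category \eqref{eq:dg}, the space $\End^iX$ has as a basis the class of
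\begin{align*}
 u^i&\quad\text{if }\ a\leq a-i<b-1\ \text{ and }\ b\leq b-i<\sigma a-1,\\
 \delta u^i&\quad\text{if }\ a\leq b-i<b-1\ \text{ and }\ b\leq\sigma a-i<\sigma a-1.
\end{align*}
It is zero otherwise, and a cocycle $\delta^2u^i$ always has class zero.

The first line holds for $1-\ell\leq i\leq0$ if $X$ is short, for $i\leq0$ if $X$ is a long or limit arc, and for all $i$ if $X$ is a double limit arc. The second line holds for $2\leq i\leq\ell+1$ if $X$ is short, for $i\geq2$ if $X$ is long, and never in the other two cases. This proves (1).

For (2), take $u$ in degree $-1$. The products in (3) are multiples of $\delta^2u^i$. For (4), multiply the basis element of degree $\ell+1$ by $\ell-1$ copies of $u$ in degree $-1$; the result is the basis element of degree $2$.

For (5), let $X=E(a,b)$ with $b=a+\ell+1$, and let $Y$ be an arc. A nonzero map $X\to\Sigma^iY$ requires an endpoint of $\Sigma^iY$ in the finite set $\{a,\dots,b-2\}$, and this happens for only finitely many $i$. If $n=1$ and $Y$ is short, then some suspension of $Y$ is $E(b-2,d)$ with $d\geq b$ in the block of $b$. This arc receives a nonzero map from $X$. \qed

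\begin{thebibliography}{99}

\bibitem{ACFGS} J.~August, M.-W.~Cheung, E.~Faber, S.~Gratz and S.~Schroll, \emph{Cluster structures for the $A_\infty$ singularity}, J. Lond. Math. Soc. 107 (2023); arXiv:2205.15344.

\bibitem{Av} L.~L.~Avramov, \emph{Infinite free resolutions}, in: Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998.

\bibitem{AV} L.~L.~Avramov and O.~Veliche, \emph{Stable cohomology over local rings}, Adv. Math. 213 (2007); arXiv:math/0508021.

\bibitem{BGMS} E.~Barnard, E.~Gunawan, E.~Meehan and R.~Schiffler, \emph{Cambrian combinatorics on quiver representations (type $\mathbb A_n$)}, Adv. in Appl. Math. 143 (2023).

\bibitem{BC} D.~J.~Benson and J.~F.~Carlson, \emph{Products in negative cohomology}, J. Pure Appl. Algebra 82 (1992).

\bibitem{Bu} R.-O.~Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

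\bibitem{BGS} R.-O.~Buchweitz, G.-M.~Greuel and F.-O.~Schreyer, \emph{Cohen--Macaulay modules on hypersurface singularities II}, Invent. Math. 88 (1987).

\bibitem{CKP} \.{I}.~\c{C}anak\c{c}{\i}, M.~Kalck and M.~Pressland, \emph{Cluster categories for completed infinity-gons I: Categorifying triangulations}, arXiv:2401.08378.

\bibitem{CG} C.~Cummings and S.~Gratz, \emph{Metric completions of discrete cluster categories}, arXiv:2407.17369.

\bibitem{CGK} C.~Cummings, S.~Gratz, E.~Kirkman, J.~C.~Letz, J.~D.~Rock and \v{S}.~\v{S}penko, \emph{An equivalence linking CM-types $A_\infty$ and $D_\infty$}, arXiv:2510.24642.

\bibitem{Ei} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980).

\bibitem{F} T.~A.~Fisher, \emph{On the enlargement by Pr\"ufer objects of the cluster category of type $A_\infty$}, preprint, 2014.

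\bibitem{GM1} M.~Godinho and D.~Murphy, \emph{Triangulated categories admitting linear generators}, arXiv:2510.12433.

\bibitem{GM2} M.~Godinho and D.~Murphy, \emph{Extended admissible dissections of marked surfaces and piano algebras}, arXiv:2603.15966.

\bibitem{GY} S.~Goto and K.~Yamagishi, \emph{Finite generation of Noetherian graded rings}, Proc. Amer. Math. Soc. 89 (1983).

\bibitem{Ha} S.~Halperin, \emph{The non-vanishing of the deviations of a local ring}, Comment. Math. Helv. 62 (1987).

\bibitem{HJ} T.~Holm and P.~J{\o}rgensen, \emph{On a cluster category of infinite Dynkin type, and the relation to triangulations of the infinity-gon}, Math. Z. 270 (2012).

\bibitem{IT} K.~Igusa and G.~Todorov, \emph{Cluster categories coming from cyclic posets}, Comm. Algebra 43 (2015); arXiv:1303.6697.

\bibitem{JKS} B.~T.~Jensen, A.~King and X.~Su, \emph{A categorification of Grassmannian cluster algebras}, Proc. Lond. Math. Soc. 113 (2016).

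\bibitem{Ke} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994).

\bibitem{KV} B.~Keller and D.~Vossieck, \emph{Sous les cat\'egories d\'eriv\'ees}, C. R. Acad. Sci. Paris 305 (1987).

\bibitem{Kn} H.~Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987).

\bibitem{Mar} A.~Martsinkovsky, \emph{A remarkable property of the (co)syzygy modules of the residue field of a nonregular local ring}, J. Pure Appl. Algebra 110 (1996).

\bibitem{Mat} C.~Matou\v{s}ek, \emph{Comparing metric completions of triangulated categories with Verdier quotients}, arXiv:2610.39035.

\bibitem{MR} J.~C.~McConnell and J.~C.~Robson, \emph{Noncommutative Noetherian rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

\bibitem{PY} C.~Paquette and E.~Y{\i}ld{\i}r{\i}m, \emph{Completions of discrete cluster categories of type $\mathbb A$}, Trans. London Math. Soc. 8 (2021); arXiv:2006.07285.

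\bibitem{Sj} G.~Sj\"odin, \emph{A set of generators for $\mathrm{Ext}_R(k,k)$}, Math. Scand. 38 (1976).

\bibitem{Ta} J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. 1 (1957).

\end{thebibliography}

\end{document}
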